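# Bright iAQC: An Intensity-Aware Three-Stage Protocol Secure Against General Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper gives a variant of the intensity-aware quantum cryptography protocol (iAQC) that is composably secure against general attacks with arbitrarily bright laser pulses. The variant encodes data in small rotations and checks polarization as well as intensity at each tap. We prove a finite-key bound and show that, for bright pulses, no attack does better than passive siphoning. On a line of transmittance $\eta$, with weak taps and the best alphabets, the key rate tends to
$$\frac{1}{2\sqrt T}\log_2\frac{1+\sqrt T}{1-\sqrt T}-\log_2 e,\qquad T=\frac{\eta+\eta^2+\eta^3}{1+\eta^2+\eta^3},$$
bits per pulse. Although the light crosses the line three times, this rate exceeds $0.48\eta$, and so it exceeds the ideal rate of decoy-state BB84 at every loss. With the original orthogonal encoding, the rate falls exponentially with brightness.

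## Introduction

In the three-stage protocol K06 [1], Alice and Bob protect a pulse with secret commuting rotations. The iAQC protocol of Kak, Chen and Verma [2] adds intensity monitors so that pulses of many photons may be used. The argument in [2] counts the photons that Eve needs to identify the rotations and considers one substitution attack. It assumes a lossless line and leaves noise open.

The most detailed multi-photon analysis that we know is by Chan et al. [3]. They add polarization checks and treat intercept-resend, photon-number-splitting and man-in-the-middle attacks in which Eve measures pulses individually. They estimate an advantage over decoy-state BB84 up to about 20 km, at three photons per pulse. Noise in K06 is studied in [4]. We know of no proof against general attacks for the multi-photon three-stage protocol.

We give such a proof for a variant that we call bright iAQC. Eve may act jointly on all passes of all rounds and may inject any light she likes. The rounds may overlap in time. We also give an attack that matches the bound, and so obtain the exact bright-pulse key rate.

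Several ingredients come from earlier work. A strong reference pulse gives the one-way B92 protocol a rate linear in $\eta$ [5],[6], and bright polarization states were used for key distribution in [7]. Two-pass protocols are analyzed in [8],[9],[10]. The function of $T$ in the abstract is the rate that Usenko and Grosshans found for one-way single-quadrature modulation under collective attacks [11]. Our proof uses operator inequalities as in [12], a test supermartingale as in [13], and the entropy linearization of [14]. The new steps are to divide the signal among the three passes in a way that Eve cannot see, and to follow its coherence through the monitors in any time order.

We first review K06 and iAQC and describe the variant. We then treat general attacks and the siphoning attack. Logarithms are to base 2.

## K06 and iAQC Protocols

Let $R(\theta)$ rotate the polarization of every photon in a pulse by $\theta$. Let $\mathcal A$ be the set of multiples of $2\pi/s$, taken modulo $2\pi$. Alice draws one of $d$ symbols $x$ with probability $P(x)$ and represents it by an angle $\delta_x$. She locks the pulse with $R(\theta)$, Bob adds $R(\varphi)$, Alice removes her lock, and Bob removes his. The locks are uniform on $\mathcal A$ and fresh in each round. The three passes carry the angles
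$$a_1=\delta_x+\theta,\qquad a_2=\delta_x+\theta+\varphi,\qquad a_3=\delta_x+\varphi ,$$
so that $a_1-a_2+a_3=\delta_x$.

In iAQC a fraction $k$ of each arriving pulse goes to a monitor. Suppose Alice emits a coherent pulse of mean photon number $\mu$, and each pass has transmittance $0<\eta<1$. Put $\lambda=(1-k)\eta$. The mean numbers of photons sent, received and lost in pass $j$ are
$$\mu_j=\lambda^{j-1}\mu,\qquad N_j=\eta\mu_j,\qquad V_j=(1-\eta)\mu_j .$$
The mean number reaching Bob's final receiver is $M=\lambda^3\mu$.

In the *siphoning attack* Eve keeps exactly the light that the line would have lost. No monitor can notice this. The rounds are then independent, and public discussion can distill at most $I(X;Y|E)$ key bits per round from Alice's symbols $X$ and Bob's outcomes $Y$ [15]. Here $E$ is Eve's system after any processing she chooses.

The original protocol uses $\delta_x\in\{0,\pi/2\}$. The following bound on the angle-estimation attack of [3] shows that this choice cannot work with bright pulses.

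**Proposition 1.** *With orthogonal encoding and any $s$, siphoning reveals $x$ with error probability at most $6e^{-3V_3/56}$. Hence the key rate falls exponentially in $\mu$.*

*Proof.* Eve halves the light from pass $j$. She measures the horizontal-minus-vertical count in one half and the corresponding diagonal difference in the other. This pair has mean $(V_j/2)(\cos2a_j,\sin2a_j)$.

Its direction is within $\pi/6$ of $2a_j$ if its components along the two directions $2a_j\pm\pi/3$ are positive. Each component is a compound Poisson variable with mean $V_j/4$, variance $V_j/2$ and jumps of size at most 1. By Bernstein's inequality it fails to be positive with probability at most $e^{-3V_j/56}$.

If all six components are positive, Eve knows $2\delta_x\in\{0,\pi\}$ with error less than $\pi/2$. Fano's inequality and $I(X;Y|E)\le H(X|E)$ finish the proof. ∎

## Bright iAQC Protocol

We make two changes. First, the angles $\delta_x\in\mathcal A$ may be close together. They will be of order $\mu^{-1/2}$, while the locks still range over the whole circle.

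Second, each monitor sends its fraction $0<k\le1/2$ of the pulse to a polarizing beam-splitter and counts the photons at both ports. The axis is drawn uniformly from $\mathcal A$. The monitor of pass $j$ is *aligned* if its axis is $a_j$, which happens with probability $1/s$ independently of everything else. An aligned monitor raises an *alarm* if the crossed port receives a photon, or if the parallel count differs from $kN_j$ by more than $\nu kN_j$. The tolerance $\nu$ satisfies $\nu kN_3\ge1$.

The protocol has $n$ rounds of Steps 1–4, followed by Steps 5 and 6.

*Step 1.* Alice sends a coherent pulse of mean photon number $\mu$, polarized at $\delta_x+\theta$.

*Step 2.* Bob monitors the pulse, applies $R(\varphi)$ to the remainder and returns it.

*Step 3.* Alice monitors the pulse, applies $R(-\theta)$ and returns it.

*Step 4.* Bob monitors the pulse and applies $R(-\varphi)$. His receiver gives one of $d'$ outcomes $y$.

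*Step 5.* Alice marks each round with probability $p$. For marked rounds the parties disclose $x,\theta,\varphi$, which monitors were aligned, and which of these raised alarms. They abort if more than $2pn$ rounds are marked, or if any of the three monitors reports more than $np\xi/(2s)$ alarms. Here $\xi>0$ is a preset level.

*Step 6.* Bob sends $\ell_{EC}$ bits to let Alice recover his string of outcomes. They compare two-universal hashes of $\lceil\log(1/\varepsilon)\rceil$ bits and abort if these differ. Otherwise they apply a second two-universal hash to obtain $\ell$ key bits.

The receiver may be any photon-counting measurement of polarization. When $m$ photons polarized at $\delta_x$ enter it, the outcome has law $p_m(y|x)$. We write $p(y|x)$ for the average over a Poisson $m$ of mean $M$.

The classical channel is authenticated. The devices work as described, act alike on all spatial and temporal modes that they admit, and leak nothing else. Within each round Steps 1–4 occur in order, as can be enforced with clocks. Different rounds may be interleaved in any fixed schedule. Between steps Eve may apply any operation to all the light in the line and her memory. She may also know the optical phase of each pulse.

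## General Attacks on Bright iAQC

Choose angles $t_j(x)\in\mathcal A$ with
$$t_1(x)-t_2(x)+t_3(x)=\delta_x .\tag{1}$$
They are used only in the analysis. With $\tau_j=t_j(x)-t_j(x')$, define $d\times d$ matrices by their $(x,x')$ entries:
$$f_j=e^{-\mu_{j+1}(1-\cos\tau_{j+1})}\quad(j=0,1,2),\qquad g_j=e^{-N_j(1-\cos\tau_j)}\quad(j=1,2,3).$$
Entry by entry,
$$\Gamma:=\frac{f_0f_1f_2}{g_1g_2g_3}=\exp\Big[-\sum_jV_j(1-\cos\tau_j)\Big].\tag{2}$$
This is the matrix of overlaps of the states $|e_x\rangle$ that consist of three coherent pulses with intensities $V_j$ and polarizations $t_j(x)$. In the *reference model*, $X$ has law $P$, Bob's outcome has law $p(y|x)$, and Eve holds $|e_x\rangle$. Let $H_{\rm ref}$ be $H(Y|E)$ in this model.

We need two constants. The first is
$$L=c^3,\qquad c=\sqrt d\,\max_{j,x,x'}1/g_j .$$
The second measures the effect of the intensity tolerance. Call $m$ *admissible* for pass $j$ if $|m-N_j|\le2\nu N_j$. Put
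$$f_j^{(m)}=[k+(1-k)\cos\tau_{j+1}]^m,\qquad g_j^{(m)}=\cos^m\tau_j .$$
On a register $Q$ with basis $|x\rangle$, define the isometry $J|x\rangle=\sum_y\sqrt{p(y|x)}\,|x,y\rangle$ into $QY$. Define $J_l$ in the same way from $p_l$. Let $B(l|m)$ be the binomial law with parameters $m$ and $1-k$. Set
$$\omega_j^{(m)}=\sqrt d\max_{x,x'}|f_j^{(m)}-f_j|\quad(j=1,2),\qquad \omega_3^{(m)}=2\sum_lB(l|m)\|J_l-J\|,$$
$$\omega=\max_{j,\ m\text{ admissible}}\Big\{\omega_j^{(m)}+\sqrt d\max_{x,x'}|g_j^{(m)}-g_j|\Big\}.$$

**Theorem 1.** *Let $0<\varepsilon<1$, $D=dd'$ and*
$$\Delta=L\left[3\omega+18\sqrt{\xi/k}+48\sqrt{\frac{\ln(1/\varepsilon)}{n\xi k}}\right].$$
*Suppose that $\Delta\le1/2$, that $np\xi\ge8s\ln(3/\varepsilon)$, and that*
$$\ell\le n\Big[H_{\rm ref}-2\Delta\log\frac{2D}{\Delta}-2p\log d\Big]-\ell_{EC}-3\log\frac1\varepsilon-1.\tag{3}$$
*Then, under every attack, the output is within trace distance $8\sqrt\varepsilon$ of an ideal output in which the parties either abort or share a uniform key independent of Eve.*

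The condition on $\Delta$ implies $\omega\le1$, $\xi\le k$ and $\ln(1/\varepsilon)\le n/4$. The proof begins with an equivalent protocol, continues with two lemmas, and ends with the extraction of the key.

*An equivalent protocol.* Draw $\alpha_1,\alpha_2$ uniformly from $\mathcal A$ and put $\alpha_3=\alpha_2-\alpha_1$. Set
$$a_j(x)=\alpha_j+t_j(x),\qquad a_4(x)=\delta_x .$$
Given $x$, the pair $(a_1,a_2)$ is uniform, and (1) gives $a_1-a_2+a_3=\delta_x$. So the symbol and the locks have their true joint law. We give the $\alpha_j$ of every round to Eve. This can only help her, and it does not disclose the locks, which also depend on $x$.

Prepare $Q$ in the state $\sum_x\sqrt{P(x)}|x\rangle$, and let it control all the rotations of its round. On arrival of pass $j$ the pulse is rotated by $-a_j(x)$ and tapped. The forwarded part is then rotated by $a_{j+1}(x)$. The tapped part is measured with a horizontal axis, which gives an alarm bit $b_j$ in every round.

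This bit is reported if the round is marked and an independent coin of probability $1/s$ succeeds. Since unaligned readings are never used, the public record has the same law as before. Measuring $Q$ at the end recovers the real protocol, because every operation is diagonal in $x$.

We also run the receiver coherently. Let $F_y$ be its measurement operators, and put $F_{xy}=R(-\delta_x)F_yR(\delta_x)$. On the space of $l$ horizontal photons, $\sqrt{F_{xy}}$ is $\sqrt{p_l(y|x)}$ times an isometry. We undo this isometry on its range and send the orthogonal complement to a spare copy of the $l$-photon space. This gives operators $C_{xy}$ with
$$C_{xy}^\dagger C_{xy}=F_{xy},\qquad C_{xy}\psi=\sqrt{p_l(y|x)}\,\psi$$
for every state $\psi$ of $l$ horizontal photons. The last rotation and the receiver may therefore be replaced by $|x\rangle\psi\mapsto\sum_y|x,y\rangle C_{xy}\psi$. The leftover light is never used.

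Write $\mathcal E_j$ for the whole operation performed on arrival of pass $j$, and $\mathcal E_j^\dagger$ for its action on observables. Define a state on $QY$ by
$$\rho=J\rho_QJ^\dagger,\qquad \rho_Q(x,x')=\sqrt{P(x)P(x')}\,\Gamma(x,x').$$
A tilde will denote dephasing in $y$. The states $|e_x\rangle$ purify $\rho$, so
$$H_{\rm ref}=H(\tilde\rho)-H(\rho).\tag{4}$$

*One pass.* Fix a Hermitian $W_3=W$ on $QY$ with $\|W\|\le1$. Let $\circ$ denote the entrywise product. Define Hermitian matrices on $Q$ by
$$W_2\circ g_3=J^\dagger W_3J,\qquad W_1\circ g_2=W_2\circ f_2,\qquad W_0\circ g_1=W_1\circ f_1.\tag{5}$$
The Frobenius norm gives $\|A\circ A'\|\le\sqrt d\,\|A\|\max|A'_{xx'}|$. Entrywise multiplication by $f_j$ does not increase the norm, because $f_j$ is a Gram matrix of unit vectors. Hence $\|W_j\|\le L$ for all $j$.

The pulses that Alice emits have overlaps $f_0$. By (2) and (5), the expectation of $W_0$ just after emission is
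$$w:=\operatorname{Tr}\rho W .$$

**Lemma 1.** *For $j=1,2,3$ and $0<r\le1$, as operators on $Q$ and the arriving pulse,*
$$\mathcal E_j^\dagger\Big(W_j-\frac{4L}{rk}\,b_j\Big)\le W_{j-1}+L(\omega+2r).$$

*Proof.* Conjugate by $U=\sum_x|x\rangle\langle x|\otimes R(a_j(x))$, which cancels the first rotation in $\mathcal E_j$. Put
$$\Theta=U^\dagger[\mathcal E_j^\dagger(W_j)-W_{j-1}]U,\qquad A=U^\dagger\mathcal E_j^\dagger(b_j)U .$$
Let $P_m$ project on the states of $m$ photons, all horizontal. Let $G$ be the sum of the $P_m$ over admissible $m$, and let $G'=1-G$.

The operator $A$ depends only on the numbers of horizontal and vertical photons. A vertical photon raises an alarm with probability at least $k$. If all photons are horizontal and $m$ is not admissible, the alarm probability is at least $1/2$. This is because a binomial median is within 1 of the mean, and $\nu kN_j\ge1$. Therefore
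$$A\ge kG'.\tag{6}$$

In $U^\dagger W_{j-1}U$, the entry $(x,x')$ is accompanied by $R(-\tau_j)$. Since $P_mR(-\tau_j)P_m=\cos^m\tau_j\,P_m$, the compression of this operator to $P_m$ is $W_{j-1}\circ g_j^{(m)}$.

Now consider $U^\dagger\mathcal E_j^\dagger(W_j)U$. For $j=1,2$ the entry $(x,x')$ is accompanied by a rotation of the forwarded photons only. Each photon contributes $k+(1-k)\cos\tau_{j+1}$, so the compression is $W_j\circ f_j^{(m)}$. For $j=3$, the choice of $C_{xy}$ makes the compression $\sum_lB(l|m)J_l^\dagger W_3J_l$.

All these operators conserve photon number. By (5) and the definition of $\omega$, it follows that $\|G\Theta G\|\le L\omega$. Also $\|\Theta\|\le2L$, so the Cauchy–Schwarz inequality gives
$$\Theta\le L\omega+2L(rG+G'/r)+2LG'\le L(\omega+2r)+\frac{4L}{r}G'.$$
Now apply (6). ∎

*All rounds together.* Lemma 1 holds for every input state, so it can be applied in whatever order the steps occur.

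**Lemma 2.** *Suppose $W$ is measured on $QY$ in every round at the end of the transmission. The probability that Step 5 accepts and the average result exceeds $w+\Delta$ is at most $2\varepsilon$.*

*Proof.* Take $r=\sqrt{\xi/k}$. To a round in which $j$ passes have arrived, assign the observable
$$S_j=W_j-w-\sum_{l=1}^j\Big[L(\omega+2r)+\frac{4L}{rk}b_l\Big].$$
Its norm is at most $z=24L/(rk)$. Put $\beta=z^{-1}\sqrt{\ln(1/\varepsilon)/n}$, so that $\beta z\le1/2$.

At each moment, form the tensor product over all rounds of the positive operators $1+\beta S_j$. A round not yet begun contributes the factor 1. The expectation of this product starts at 1, and we check that it never increases.

Eve's operations do not change it, since they touch neither the registers $Q,Y$ nor the recorded alarm bits. An emission does not change it, since the new round is independent of the others and $S_0$ has mean zero. An arrival does not increase it, since Lemma 1 gives $\mathcal E_j^\dagger(1+\beta S_j)\le1+\beta S_{j-1}$ and the factors of the other rounds are positive.

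Let $z_i$ be the measured value of $S_3$ in round $i$. We have shown that $\mathbb E\prod_i(1+\beta z_i)\le1$. Use $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, and then Markov's inequality. Except with probability $\varepsilon$,
$$\frac1n\sum_iz_i\le2z\sqrt{\ln(1/\varepsilon)/n}.$$
If in addition each monitor has at most $n\xi$ alarm bits equal to 1, the average result for $W$ is at most
$$w+3L(\omega+2r)+\frac{12L\xi}{rk}+2z\sqrt{\ln(1/\varepsilon)/n}=w+\Delta .$$

Each alarm of a given monitor is reported independently with probability $p/s$. By the Chernoff bound, a monitor with more than $n\xi$ alarms passes Step 5 with probability at most $e^{-np\xi/(8s)}\le\varepsilon/3$. Adding the failure probabilities proves the lemma. ∎

*The key.* Purify the state after transmission. Let $\Psi$ be its unnormalized component on which Step 5 accepts. It lies in $(QY)^n\otimes E'$, where $E'$ contains everything else, including the marks and the alarm bits. We defer the disclosure of the marked symbols.

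Put $\sigma=(1-\Delta)\rho+(\Delta/D)\mathbb 1$ and $\Lambda=\log(D/\Delta)$. The observables $-\Lambda^{-1}\log\sigma$ and $\Lambda^{-1}\log\tilde\sigma$ have norm at most 1. Let $\Pi$ and $\Pi'$ be the spectral projectors on which their respective averages satisfy the bound of Lemma 2. Then
$$\Pi\le2^{n(-\operatorname{Tr}\rho\log\sigma+\Lambda\Delta)}\sigma^{\otimes n},\qquad
\|\Pi'\tilde\sigma^{\otimes n}\Pi'\|\le2^{n(\operatorname{Tr}\rho\log\tilde\sigma+\Lambda\Delta)} .$$
By Lemma 2 the vector $\Psi'=\Pi'\Pi\Psi$ satisfies $\|\Psi-\Psi'\|\le2\sqrt{2\varepsilon}$.

For a string $\mathbf y$ of outcomes, $A_{\mathbf y}=\Pi'|\mathbf y\rangle\langle\mathbf y|$ is a projector, because $\tilde\sigma$ is block diagonal in $y$. Moreover $A_{\mathbf y}\sigma^{\otimes n}A_{\mathbf y}=A_{\mathbf y}\tilde\sigma^{\otimes n}A_{\mathbf y}$. We also have
$$-\operatorname{Tr}\rho\log\sigma\le H(\rho)-\log(1-\Delta)\le H(\rho)+2\Delta,$$
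and Klein's inequality gives
$$\operatorname{Tr}\rho\log\tilde\sigma=\operatorname{Tr}\tilde\rho\log\tilde\sigma\le-H(\tilde\rho).$$
Combining these facts with (4),
$$\|\Pi A_{\mathbf y}\Pi\|=\|A_{\mathbf y}\Pi A_{\mathbf y}\|\le2^{-nh},\qquad h=H_{\rm ref}-2\Delta\log(2D/\Delta).$$

When $\mathbf y$ is measured on $\Psi'$, the unnormalized state left on $E'$ is
$$\operatorname{Tr}_{(QY)^n}\big[\Pi A_{\mathbf y}\Pi\,|\Psi\rangle\langle\Psi|\big]\le2^{-nh}\operatorname{Tr}_{(QY)^n}|\Psi\rangle\langle\Psi| .$$
Thus the min-entropy of Bob's string given $E'$ is at least $nh$.

The disclosed locks are functions of the marked symbols and the $\alpha_j$. The remaining public messages therefore lower the min-entropy by at most $2pn\log d+\ell_{EC}+\log(1/\varepsilon)+1$. Restricting to a successful hash comparison cannot lower it.

The leftover hash lemma [16],[17] states that hashing a string of min-entropy $H_{\min}$ to $\ell$ bits leaves it within trace distance $\frac12 2^{(\ell-H_{\min})/2}$ of a uniform independent string. By (3), this distance is at most $\varepsilon/2$. Returning from $\Psi'$ to $\Psi$ in the real and ideal states adds at most $4\sqrt{2\varepsilon}$. Different strings pass the comparison with probability at most $\varepsilon$. The total is less than $8\sqrt\varepsilon$, which proves Theorem 1. ∎

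## Siphoning Attack on Bright iAQC

We now show that Theorem 1 is tight for bright pulses. Put
$$\frac1V=\frac1{V_1}+\frac1{V_2}+\frac1{V_3},\qquad \kappa=\frac MV=\frac{\lambda+\lambda^2+\lambda^3}{1-\eta}.$$
Fix real numbers $u_x$ and a partition of the real line into $d'$ intervals. Take $s=\lceil\mu\rceil$ and $\nu=\mu^{-1/4}$. Let $\delta_x$ be the grid angle nearest to $u_x/(2\sqrt V)$. Bob's receiver counts photons at $\pm45^\circ$ and reports the interval that contains the count difference divided by $\sqrt M$.

In the *limit model*, $U=u_X$ and $Y$ is the interval containing $Y^\circ=\sqrt\kappa\,U+Z$, where $Z$ is an independent standard normal variable. Eve holds the one-mode coherent state of amplitude $U/2$, so her states have overlaps $e^{-(u_x-u_{x'})^2/8}$. Let $K=I(U;Y|E)$ in this model.

**Theorem 2.** *Fix $\eta$, $k$, the alphabet and the partition. On the lossy line, as $n\to\infty$, bright iAQC attains $K-o(1)$ key bits per pulse, secure against all attacks. No public processing of the symbols and outcomes attains more than $K+o(1)$. Here $o(1)$ refers to $\mu\to\infty$.*

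*Proof of the lower bound.* Let $t_1(x)$ and $-t_2(x)$ be the grid angles nearest to $(V/V_1)\delta_x$ and $(V/V_2)\delta_x$. By (1), $t_3(x)=(V/V_3)\delta_x+O(1/\mu)$. Then (2) gives
$$\Gamma(x,x')=e^{-V(\delta_x-\delta_{x'})^2/2}+o(1)=e^{-(u_x-u_{x'})^2/8}+o(1).$$
By the central limit theorem, $p_l(y|x)$ tends to the law in the limit model whenever $l/M\to1$. The same is then true of $p(y|x)$. The entropies of the reference model are continuous functions of $\Gamma$ and $p(y|x)$, so
$$H_{\rm ref}-H(Y|X)\to I(U;Y)-I(Y;E)=K .$$

Since $\tau_j^2=O(1/\mu)$, the constant $L$ stays bounded. Since $\nu\to0$, we have $f_j^{(m)}-f_j\to0$ and $g_j^{(m)}-g_j\to0$ uniformly over admissible $m$. The law $B(l|m)$ for pass 3 concentrates on $l/M\to1$. Hence $\omega\to0$.

On the lossy line, Chebyshev's inequality bounds the alarm probability of an aligned monitor by $\xi_0=1/(\nu^2kN_3)$, which tends to zero. Take $\xi=4\xi_0$, $p=n^{-1/2}$ and $\varepsilon=1/n$. By the Slepian–Wolf theorem, $\ell_{EC}=nH(Y|X)+o(n)$ suffices. The protocol then accepts with probability tending to 1. Letting $n\to\infty$ and then $\mu\to\infty$ in (3) gives $\Delta\to0$ and the rate $K$.

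*Proof of the upper bound.* Eve siphons the three passes and measures the photon numbers $m_1,m_2,m_3$ that she holds. Let $l_j$ be the number of left-circular photons from pass $j$. Up to an overall phase, her state is
$$\sum_{l_1,l_2,l_3}\ \prod_j\sqrt{2^{-m_j}\binom{m_j}{l_j}}\;e^{2ia_jl_j}\,|l_1,l_2,l_3\rangle .$$
The exponent contains
$$\sum_ja_jl_j=(\theta+\delta_x)(l_1+l_2)+(\varphi+\delta_x)(l_2+l_3)-\delta_xl_2 .$$
She measures the two sums $l_1+l_2$ and $l_2+l_3$. The results are independent of $x$, and both locks become overall phases. She is left with
$$\sum_l\sqrt{q(l)}\,e^{-2i\delta_xl}|l\rangle,\tag{7}$$
where $q$ is the conditional law of $l_2$ given the two sums.

We have $m_j/V_j\to1$ in probability. By the de Moivre–Laplace local limit theorem, the law of $(l_1,l_2,l_3)$ is within $o(1)$ in total variation of the lattice law proportional to $\exp[-2\sum_j(l_j-m_j/2)^2/m_j]$. The conditional laws of $l_2$ are therefore also within $o(1)$, on average over the measured sums.

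For the lattice law, conditioning leaves a Gaussian weight in $l_2$ with variance parameter
$$\Big(\sum_j4/m_j\Big)^{-1}=(1+o(1))V/4 .$$
A Riemann sum now shows that the overlaps of the states (7) tend in probability to $e^{-(u_x-u_{x'})^2/8}$, after each state is multiplied by a phase. Given $x$, Bob's outcome is independent of Eve's system. By continuity and boundedness, $I(X;Y|E)\to K$. The bound of [15] completes the proof. ∎

Formula (7) also shows that Eve need not identify the angles. Take orthogonal encoding and one photon from each pass. With probability $1/4$ both sums equal 1, and the two states (7) are then orthogonal. Thus three photons reveal the bit with certainty in a quarter of the attempts, however large $s$ is.

**Theorem 3.** *Let $T=\kappa/(1+\kappa)$. The supremum of $K$ over finite alphabets and partitions is*
$$K^*=\frac1{2\sqrt T}\log\frac{1+\sqrt T}{1-\sqrt T}-\log e=\frac1{\ln2}\sum_{j\ge1}\frac{T^j}{2j+1}.\tag{8}$$

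*Proof.* A one-mode Gaussian state with covariance $\operatorname{diag}(z^2,1)$ has entropy
$$\chi(z)=\frac{z+1}2\log\frac{z+1}2-\frac{z-1}2\log\frac{z-1}2 .$$
If $U$ is normal with variance $v>0$, its variance given $Y^\circ$ is $v'=v/(1+\kappa v)$. In this case $I(U;Y^\circ|E)$ equals
$$K(v)=\tfrac12\log(1+\kappa v)-\chi(\sqrt{1+v})+\chi(\sqrt{1+v'}).$$
Since $\chi(z)=\log(ez/2)+o(1)$ for large $z$, we obtain $K(v)\to K^*$ as $v\to\infty$, as in [11].

For the upper bound, write $I(U;Y^\circ|E)=H(Y^\circ|E)-H(Z)$ with differential entropies. Adding an independent normal variable to $U$ cannot decrease $H(Y^\circ|E)$, because conditioning on that variable restores the old value. So $K(v)$ is nondecreasing, and $K(v)\le K^*$.

Now let $U$ be finite-valued, centered and of variance $v$. We use the standard Gaussian extremality argument. Compare the state of $Y^\circ E$ with the one obtained from normal $U$. The logarithms of the latter state and of its $E$ marginal are quadratic in $Y^\circ$ and the quadratures, and the two models have the same first and second moments. Monotonicity of relative entropy under discarding $Y^\circ$ therefore says that the normal model has the larger $H(Y^\circ|E)$. Hence $K\le I(U;Y^\circ|E)\le K(v)$.

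For the lower bound, let $U_l$ be $\sqrt{v/l}$ times a sum of $l$ random signs. For any partition,
$$K\ge I(U_l;Y)-H(E)+H(E|Y^\circ).$$
Finer partitions bring the first term up to $I(U_l;Y^\circ)$. By lower semicontinuity, its lower limit as $l\to\infty$ is at least $\frac12\log(1+\kappa v)$. The maximum-entropy property of Gaussian states gives $H(E)\le\chi(\sqrt{1+v})$.

For each value of $Y^\circ$, the density converges, and the posterior law of $U_l$ converges weakly to the normal posterior. Eve's conditional state thus converges in trace norm. Lower semicontinuity of entropy and Fatou's lemma give $\liminf H(E|Y^\circ)\ge\chi(\sqrt{1+v'})$. The supremum of $K$ is therefore at least $K(v)$ for every $v$. ∎

As $k\to0$, the effective transmittance becomes
$$T=\frac{\eta+\eta^2+\eta^3}{1+\eta^2+\eta^3}>\eta .$$
For every $k$ we have $\kappa\ge\lambda/(1-\lambda)$, and hence $T\ge\lambda$. By (8),
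$$K^*>0.48\,(1-k)\,\eta .$$
When $k\le1/5$, this exceeds the rate $\eta/e$ of ideal decoy-state BB84 without sifting loss [18]. Table 1 evaluates the formulas.

Table 1. Key bits per emitted pulse on a pure-loss line, for $k\to0$

| $\eta$ | 0.9 | 0.5 | 0.1 | 0.01 |
|---|---|---|---|---|
| Effective transmittance $T$ | 0.961 | 0.636 | 0.110 | 0.0101 |
| Bright iAQC, $K^*$ | 1.94 | 0.533 | 0.0566 | 0.00489 |
| Decoy-state BB84, $\eta/e$ | 0.331 | 0.184 | 0.0368 | 0.00368 |

The secret locks are responsible for the linear dependence on $\eta$. If they were disclosed, $V$ would be replaced by $V_1+V_2+V_3$, and the rate at high loss would be of order $\eta^3$. The linear order cannot be improved, since each of the six polarization-mode uses in a round carries at most $-\log(1-\eta)$ secret bits [19].

Theorem 1 also covers noisy lines. Fix an alphabet and partition with $K>0$, and suppose that noise in the honest line raises the alarm probability to a small value $\xi_0$. Taking $\xi=4\xi_0$ in (3) costs $O(\sqrt{\xi_0}\log(1/\xi_0))$ bits per pulse, besides any increase in $H(Y|X)$. The implied constant stays bounded as $\mu$ grows. So at every loss there is a positive tolerance to noise that is uniform over all sufficiently bright pulses.

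## Conclusions

Intensity awareness, together with a polarization check, limits Eve asymptotically to what she can learn from the light that the line loses. With small signal angles the three-stage protocol is then secure against general attacks, with no upper limit on the photon number. Its three passes give the rate of a single-quadrature protocol over one pass of greater transmittance. Earlier analyses covered particular attacks and pulses of a few photons.

The result has limits. The constant $L$ grows quickly with the width of the alphabet, so rates near $K^*$ need long blocks and very low noise. The number of stray photons per pulse must stay small, so polarization control must improve as the pulses get brighter. The comparison with BB84 is per emitted pulse, and we do not claim an advantage over one-way continuous-variable protocols in general. The matching upper bound concerns keys distilled from the symbols and outcomes. Direct encryption of data, which is also proposed in [2], is not covered by our proof.
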